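\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{A failure of uniqueness for ray transforms and travel times\\
on smooth Finsler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unweighted geodesic ray transform $I_F$ of a smooth reversible Finsler metric $F$, and the related nonlinear problem of finding a conformal factor from lens data. In dimension $d\geq3$ strict convexity is known to yield injectivity of $I_F$. We show that in dimension two uniqueness fails for both problems. We construct non-trapping discs, foliated by strictly convex circles, on which $I_F$ has an infinite-dimensional kernel, or on which two different conformal metrics have the same lens data. We also show that every compact Riemannian surface with strictly convex boundary is a $C^\infty$-limit of Finsler surfaces for which local uniqueness fails at every boundary point. The linear counterexamples are obtained as well for general families of curves with Riemannian arc length.
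\end{abstract}

\section{Introduction}

Let $M$ be a compact manifold of dimension $d\geq2$ with a smooth reversible Finsler metric $F$ and with strictly convex boundary. We study the ray transform $I_F$ and the lens data $\cL_F$ given by
\begin{equation}\label{def}
 I_Ff(v)=\int_0^{\ell(v)}f(\gamma_v(t))\,dt,\qquad
 \cL_F(v)=\big(\dot\gamma_v(\ell(v)),\,\ell(v)\big).
\end{equation}
Here $v$ is an inward unit vector at a point of $\partial M$, $\gamma_v$ is the geodesic with initial vector $v$, and $\ell(v)$ is its exit time. The metric is \emph{non-trapping} if all geodesics have finite length, and \emph{simple} if, in addition, there are no conjugate points.

In travel time tomography $F$ describes an anisotropic medium, and $e^fF$ describes the same medium with the wave speed multiplied by $e^{-f}$. The transform $I_F$ is the linearization of the travel times with respect to $f$. There are two basic uniqueness questions.

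\paragraph{Global problem.} Let $F$ be non-trapping. Does $I_Ff=0$ imply $f=0$? Does $\cL_{e^fF}=\cL_F$, with $f=0$ on $\partial M$, imply $f=0$?

\paragraph{Local problem.} Suppose that one of these identities holds only for the short geodesics near a point $p\in\partial M$. Does $f$ vanish near $p$?

\medskip
Positive answers are known in the following cases.

\paragraph{Uniqueness 1} (see \cite{Mu}, \cite{BG}, \cite{Iv}). If $F$ is simple, then $I_F$ is injective on smooth functions. Simple metrics in one conformal class are determined by their boundary distances.

\paragraph{Uniqueness 2} (see \cite{UV} and Zhou's appendix to it). If $d\geq3$, then $I_F$ is locally injective at each boundary point. It is globally injective on a ball foliated by strictly convex spheres. For Riemannian metrics the nonlinear analogs are given in \cite{SUV}.

\paragraph{Uniqueness 3} (see \cite{FSU}, \cite{MST} and the survey \cite{JR}). If $d=2$ and $F$ is real-analytic, then $I_F$ is locally injective at each boundary point.

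\paragraph{Uniqueness 4} (see \cite{IMk}). If $F$ is a rotation invariant metric on a disc and the concentric circles are strictly convex, then $I_F$ is injective on smooth functions.

\medskip
These results leave both problems open for general smooth metrics in dimension two; see \cite{IM} and \cite[Chapter 15]{PSU}, where the Riemannian versions are posed. The closest counterexamples involve an auxiliary weight. Boman \cite{B93}, \cite{B11} found smooth positive weights on lines in the plane for which global or local injectivity fails. Goncharov and Novikov \cite{GN} developed this construction for rotation invariant H\"older weights in all dimensions. In these works $f$ is chosen first, and the weight is then adjusted on each line. The transform $I_F$ offers no such direct freedom, since $F$ determines both the curves and the measure on them.

In this work we answer both problems in the negative for smooth reversible Finsler surfaces, in their linear and nonlinear forms.
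\begin{itemize}
\item There are non-trapping discs foliated by strictly convex circles on which $\dim\ker I_F=\infty$, or on which $\cL_{e^fF}=\cL_F$ for a compactly supported $f\not\equiv0$; see Theorem~\ref{thm.global}.
\item An arbitrarily small Finsler perturbation of any Riemannian surface with strictly convex boundary, for example of the Euclidean disc, destroys local uniqueness at all boundary points; see Corollary~\ref{cor.local}.
\end{itemize}
Thus simplicity in Uniqueness 1, the condition $d\geq3$ in Uniqueness 2, analyticity in Uniqueness 3 and symmetry in Uniqueness 4 cannot be omitted. The linear counterexamples also exist in Mukhometov's setting \cite{Mu} of general curves with unit weight; see Theorem~\ref{thm.curves}. We know of no earlier examples of these kinds. The construction needs the freedom of the Finsler class, or of general curves, and we claim nothing about geodesics of Riemannian metrics.

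We start from the idea of \cite{B93}, \cite{GN}. The function $f$ is a sum of oscillating layers with amplitudes $1/k!$, and its small integral along a ray is cancelled in layers which this ray crosses completely. This replaces $f(x)$ by a function $f(x)+w(x,\xi)$ which also depends on the direction. We add two steps. First, a canonical transformation turns $f+w$ back into $f$ outside a narrow cone of directions, so that the correction is absorbed by the metric. Second, the remaining directions are cancelled by an antipodal copy of the construction, placed on a thin strip of the round sphere.

Section~\ref{s.prelim} fixes notations. Section~\ref{s.main} contains the statements and the construction. Sections~\ref{s.global}--\ref{s.curves} contain the proofs.

\section{Some preliminaries}\label{s.prelim}

\paragraph{Notations.} Let $B$ be the open unit ball of $\R^d$. Points of $\Omega=\R^d\times(\R^d\setminus0)$ are written as $z=(x,\xi)$, and $\theta=\xi/|\xi|$. Distances in $\Omega$ are measured in the variables $(x,\theta)$. Functions on $\Omega$ are smooth and positively homogeneous in $\xi$. Hamiltonians have degree $1$, and the other functions have degree $0$. The words \emph{even} and \emph{odd} refer to $\xi\mapsto-\xi$. By $\|u\|_m$ we denote the maximum of the derivatives of $u$ up to order $m$ on $\{|x|\leq4,\ |\xi|=1\}$. A Riemannian metric is identified with its norm.

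\paragraph{Hamiltonians.} Put $X_u=\partial_\xi u\cdot\partial_x-\partial_xu\cdot\partial_\xi$, so that $X_uv=-X_vu$. If $H$ is the norm dual to $F$, then the unit speed geodesics of $F$ are the projections of the trajectories of $X_H$. The norm dual to $e^fF$ is $e^{-f}H$. An even Hamiltonian which is $C^2$-close to a Riemannian dual norm is dual to a reversible Finsler metric, and this correspondence is continuous in $C^\infty$.

A family of maps $a_s$ is \emph{generated} by Hamiltonians $K_s$ if $\partial_sa_s=X_{K_s}\circ a_s$. We use three standard facts.
\begin{itemize}
\item[(H1)] A canonical map $\Phi$ takes trajectories of $H\circ\Phi$ to trajectories of $H$ and preserves time.
\item[(H2)] If $\varphi_s^t$ is the flow of $H_s$, then $s\mapsto\varphi_s^T$ is generated by $\int_{-T}^0(\partial_sH_s)\circ\varphi_s^t\,dt$.
\item[(H3)] If canonical maps $a_s$, $a_s'$ are generated by $K_s$, $K_s'$, then $a_s^{-1}a_s'$ is generated by $(K_s'-K_s)\circ a_s$.
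\end{itemize}

\paragraph{Nearly straight trajectories.} Fix $0<\beta<1/20$. We call $H$ \emph{admissible} if $H=|\xi|$ for $|x|\geq3$ and $\|H-|\xi|\|_2<\eta_0$. Along its trajectories $\dot x-\theta$, $\dot\theta$ and $\ddot x$ are $O(\eta_0)$ and vanish for $|x|\geq3$. We fix $\eta_0=\eta_0(\beta,d)$ so small that
\begin{equation}\label{straight}
 \frac{d^2}{dt^2}|x(t)|^2\geq1,\qquad
 |\dot x(t)-\theta(t')|\leq\frac{\beta}{100}\qquad\text{for all }t,t'\in\R .
\end{equation}
Here the first inequality bounds the time spent in $\{|x|\leq4\}$ by $12$, and this gives the second one. Two trajectories have the \emph{same past} (\emph{future}) if they coincide for all sufficiently negative (positive) $t$.

\paragraph{Negligible families.} Our families $(u_k)$ are indexed by $k\geq k_0$ and may also depend on $k_0$ and on $s\in[0,1]$. Constants never depend on $k$, $k_0$ or $s$, and $k_0$ is always taken sufficiently large. We write $\eps_k$ for any numbers which are $O(2^{-Nk})$ for every $N$. A family is
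\[
 \text{\emph{moderate} if }\ \|u_k\|_m\leq C_m^{\,k}\ \text{ for all }m,\qquad
 \text{\emph{negligible} if }\ \|u_k\|_m=\eps_k\ \text{ for all }m .
\]
The same terms are used on open subsets. The product of a moderate and a negligible family is negligible. Both classes are preserved by composition with maps which are bounded in $C^\infty$. If $(u_k)$ is negligible, then $\sum_{k\geq k_0}u_k$ is smooth and tends to $0$ in $C^\infty$ as $k_0\to\infty$.

\section{Main results}\label{s.main}

\begin{thm}\label{thm.main}
Let $d\geq2$ and $0<\delta<1/2$. Let $g$ be a smooth Riemannian metric on $\R^d$ which is Euclidean for $|x|\geq3$ and sufficiently $C^2$-close to the Euclidean metric, depending on $d$ and $\delta$. Choose one of the properties \textup{(A)}, \textup{(B)} below. Then there are a reversible Finsler metric $F$ and a function $f$, arbitrarily $C^\infty$-close to $g$ and to $0$, such that
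\begin{equation}\label{main.props}
 F=g\ \text{ and }\ f=0\ \text{ outside }B,\qquad
 \partial B\subset\supp f,\qquad \cL_F=\cL_g\ \text{ on }\overline B,
\end{equation}
and the chosen property holds for all inward unit vectors $v$ at $\partial B$ with $|v_1|\geq\delta|v|$:
\[
 \textup{(A)}\quad I_Ff(v)=0;\qquad\qquad
 \textup{(B)}\quad \cL_{e^fF}(v)=\cL_F(v).
\]
\end{thm}

Subsections~\ref{ss.f}--\ref{ss.F} give the construction of $f$ and $F$. For $d=2$ it solves the local problem.

\begin{cor}\label{cor.local}
Let $(M,g)$ be a compact Riemannian surface with strictly convex boundary. There is $\alpha_0>0$ with the following property. Arbitrarily $C^\infty$-close to $g$ there is a reversible Finsler metric $F$, and there are arbitrarily small $f,h\in C^\infty(M)$ which are flat on $\partial M$, such that $\partial M\subset\supp f\cap\supp h$ and
\[
 I_Ff(v)=0,\qquad \cL_{e^hF}(v)=\cL_F(v)
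\]
for all $v$ making an angle less than $\alpha_0$ with $\partial M$.
\end{cor}

If $g$ is simple, then $F$ and $e^hF$ are simple as well, and their boundary distances agree for all nearby pairs of points. The next theorem solves the global problem.

\begin{thm}\label{thm.global}
There is a Riemannian metric $g_0$ on a closed disc $M$ such that all Finsler metrics sufficiently close to $g_0$ are non-trapping and make the concentric circles strictly convex, and every $C^\infty$-neighbourhood of $g_0$ contains
\begin{itemize}
\item[\textup{(a)}] a reversible Finsler metric $F$ with $\dim\ker I_F=\infty$ in $C_0^\infty(M\setminus\partial M)$;
\item[\textup{(b)}] reversible Finsler metrics $F'$ and $F''=e^fF'$, where $f\in C_0^\infty(M\setminus\partial M)$ and $f\not\equiv0$, with $\cL_{F'}=\cL_{F''}$.
\end{itemize}
\end{thm}

The metrics $F'$, $F''$ are not related by an isometry fixing $\partial M$. Indeed, such an isometry would be conformal for the Binet--Legendre metric of $F'$ (see \cite{MT}), and hence equal to the identity.

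\begin{thm}\label{thm.curves}
The assertions on $I_F$ in Corollary~\ref{cor.local} and Theorem~\ref{thm.global} also hold for the transform which integrates with respect to the Riemannian arc length over the solutions of
\begin{equation}\label{curves}
 \nabla_t\dot\gamma=\lambda(\dot\gamma),\qquad|\dot\gamma|=1 .
\end{equation}
Here the metric is $g$ or $g_0$, respectively, and $\lambda(v)\perp v$ is a suitable smooth field on the unit circle bundle, arbitrarily small in $C^\infty$.
\end{thm}

\subsection{Construction of $f$}\label{ss.f}

Put $\beta=\delta/10$. The closeness assumption in Theorem~\ref{thm.main} is that the norm $H_0$ dual to $g$ is admissible. Let $\chi\in C_0^\infty((3/4,5/4))$ be equal to $1$ on $[7/8,9/8]$. Let $\sigma$ be smooth, odd and $1$-periodic, with $\sigma(t)=t$ for $|t|\leq1/4$. We define
\begin{equation}\label{f.def}
\begin{gathered}
 f=\sum_{k\geq k_0}\frac{f_k}{k!},\qquad
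 f_k(x)=\chi\big(2^k(1-|x|)\big)\,\sigma(4^k\nu_k\cdot x),\\
 \nu_k=\big(\sqrt{1-\beta^2},\,(-1)^k\beta,\,0,\dots,0\big).
\end{gathered}
\end{equation}
The $f_k$ are moderate and have disjoint supports. Hence $f$ is smooth and tends to $0$ in $C^\infty$ as $k_0\to\infty$. Also, $\partial B\subset\supp f\subset\overline B$. Let
\[
 P_k(a)=\big\{x:\ |2^k(1-|x|)-1|\leq a,\ \ \operatorname{dist}(4^k\nu_k\cdot x,\Z)\leq a\big\}.
\]
Then
\begin{equation}\label{affine}
 f(x)=\frac{4^k}{k!}\,\nu_k\cdot x+\mathrm{const}\quad\text{on each component of }P_k(1/8).
\end{equation}

\begin{rem}
The dyadic layers and the factors $1/k!$ are taken from \cite{B93}, \cite{GN}, where the oscillations are angular and radial, respectively. We use plane waves with affine pieces. The two alternating directions ensure that every ray is far from parallel to $\nu_k$ in one of any two consecutive layers.
\end{rem}

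\subsection{Construction of the correction $w$}\label{ss.w}

Put $\kappa=0$ for property (A) and $\kappa=1$ for property (B). The Hamiltonians
\[
 H_s=e^{-\kappa sf}H_0,\qquad 0\leq s\leq1,
\]
are admissible and bounded in $C^\infty$. So their flows $\varphi_s^t$ are bounded in $C^\infty$ for bounded $t$. For $T$ large enough, depending on $z$, put
\[
 A_s^-z=\varphi_s^{T}\varphi_1^{-T}z,\qquad A_s^+z=\varphi_s^{-T}\varphi_1^{T}z .
\]
These canonical maps take a trajectory of $H_1$ to the trajectory of $H_s$ with the same past and with the same future, respectively. We have $H_s\circ A_s^\pm=H_1$.

For the trajectory $\varphi_1^tz=(x(t),\xi(t))$ we define
\begin{gather*}
 Ju(z)=\int_\R u(\varphi_1^tz)\,dt,\qquad
 G_s(z)=\int_\R f(\varphi_s^tA_s^-z)\,dt,\\
 \rho(z)=\min_t|x(t)|,\qquad
 \vartheta(z)=\lim_{t\to-\infty}\theta_1(t).
\end{gather*}
All four are first integrals of $H_1$. By \eqref{straight} the minimum of $|x(t)|^2$ is non-degenerate. Thus $\rho^2$, like $\vartheta$, is smooth with uniformly bounded norms, and $\rho$ is uniformly Lipschitz for $|x|\leq4$.

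Let $q$ be smooth and non-decreasing, with $q=0$ on $(-\infty,1/2]$ and $q=1$ on $[1,\infty)$. Put
\begin{gather*}
 \zeta=q\Big(\frac{\vartheta-5\beta}{2\beta}\Big),\qquad
 \psi_{k_0}=q\big(2^{k_0}(1-\rho)\big),\\
 \psi_k=q\big(2^k(1-\rho)\big)-q\big(2^{k-1}(1-\rho)\big),\quad k>k_0 .
\end{gather*}
Then $\zeta=0$ for $\vartheta\leq6\beta$ and $\zeta=1$ for $\vartheta\geq7\beta$. The $\psi_k$ are moderate and form a partition of unity on $\{\rho<1\}$. Moreover,
\begin{equation}\label{Vk}
\begin{aligned}
 \supp\psi_k&\subset\{1/2\leq2^k(1-\rho)\leq2\},\\
 \supp(\zeta\psi_k)&\subset V_k=\{\vartheta>5\beta,\ \ 3/8<2^k(1-\rho)<5/2\},
\end{aligned}
\end{equation}
where the upper bounds are omitted for $k=k_0$.

Let $0\leq\mu\leq1$ be smooth, supported in $[-1/16,1/16]$ and equal to $1$ on $[-1/32,1/32]$. We use the moderate families
\begin{gather*}
 b_j(x,\xi)=\mu\big(2^j(1-|x|)-1\big)\,
 \Big(1-\mu\Big(\frac{|\theta-\nu_j|}{8\beta}\Big)\Big)
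 \sum_{n\in\Z}\mu(4^j\nu_j\cdot x-n),\\
 D_k=J(b_{k+2}+b_{k+3}).
\end{gather*}

\begin{lem}\label{lem.small}
On $V_k$ we have $D_k\geq c\,4^{-k}$ with $c>0$, and the family $k!\,G_s$ is negligible.
\end{lem}

For the proof see Section~\ref{s.small}. Now we can define
\begin{equation}\label{E.def}
 r_{s,k}=\frac{\zeta\psi_kG_s}{D_k},\qquad
 E_s=\sum_{k\geq k_0}r_{s,k}\,(b_{k+2}+b_{k+3}).
\end{equation}
The $r_{s,k}$ are first integrals of $H_1$, and the family $k!\,r_{s,k}$ is negligible. Since $G_s=0$ where $\rho\geq1$,
\begin{equation}\label{JE}
 JE_s=\zeta G_s .
\end{equation}

\begin{rem}
For $\kappa=0$ the function $f-E_0$ is the analog of the product $W_0f$ in \cite[Subsection 3.1]{GN}. The factors $f_k^2$ of that product are replaced by the $b_j$, which are supported where $f$ is affine and $\xi$ is not directed along $df$.
\end{rem}

\begin{lem}\label{lem.w}
There is a negligible family of even functions $w_j$ with
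\begin{equation}\label{w.supp}
 \supp w_j\subset\{x\in P_j(1/12),\ \ |\theta_1|\geq5\beta,\ \ |\theta\pm\nu_j|\geq\beta/8\}
\end{equation}
such that $w=\sum_{j\geq k_0}w_j/j!$ has the following property. Let $z_0(t)$ be a trajectory of $H_0$ along which $|\theta_1|\geq9\beta$. If $\kappa=0$, then $\int(f+w)(z_0(t))\,dt=0$. If $\kappa=1$, then some trajectory of $e^{-f-w}H_0$ has both the same past and the same future as $z_0$.
\end{lem}

For the proof see Section~\ref{s.w}.

\subsection{Construction of $F$}\label{ss.F}

\begin{lem}\label{lem.Phi}
There is a homogeneous canonical transformation $\Phi$ of $\Omega$ which commutes with $\xi\mapsto-\xi$, is the identity for $x\notin B$, tends to the identity in $C^\infty$ as $k_0\to\infty$, and satisfies
\begin{equation}\label{straighten}
 (f+w)\circ\Phi=f\quad\text{for }|\theta_1|\geq4\beta .
\end{equation}
\end{lem}

For the proof see Section~\ref{s.Phi}. We let $F$ be the Finsler metric dual to
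\[
 H=H_0\circ\Phi .
\]
It is reversible and tends to $g$ as $k_0\to\infty$. By (H1) it satisfies \eqref{main.props}.

The Hamiltonians $H$ and $e^{-f}H$ are admissible. Let $z(t)$ be a trajectory of $e^{-\kappa f}H$ which enters $B$ with $|v_1|\geq10\beta|v|$. By \eqref{straight}, $|\theta_1|\geq9\beta$ along $z$ and along the trajectory $z_0$ of $H_0$ with the same past.

If $\kappa=0$, then $z_0=\Phi z$. So $\int f(z(t))\,dt=\int(f+w)(z_0(t))\,dt=0$, which is (A).

If $\kappa=1$, then \eqref{straighten} gives $e^{-f}H=(e^{-f-w}H_0)\circ\Phi$ near $z$. So $\Phi z$ is the trajectory of $e^{-f-w}H_0$ with the same past as $z_0$. By Lemma~\ref{lem.w} it has the same future as $z_0$, and therefore so does $z$. This is (B).

Theorem~\ref{thm.main} is thus reduced to Lemmas~\ref{lem.small}--\ref{lem.Phi}.

\begin{rem}
It is well known that a Finsler metric can be perturbed, in particular by canonical transformations, without changing its lens data; see \cite{Iv}, \cite{BI}, \cite{ES}. Burago and Ivanov \cite{BI} also realize small symplectic changes of the lens data by changes of the metric, and the case $\kappa=1$ of Lemma~\ref{lem.w} is a localized construction of that type. The additional point here is identity \eqref{straighten}, which makes the ratio of the two metrics independent of the direction.
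\end{rem}

\section{Proof of Theorem~\ref{thm.global}}\label{s.global}

\subsection{Insertions}\label{ss.ins}

Take coordinates centred at a point of a Riemannian surface in which $g_{ij}(0)=\delta_{ij}$, and let $U$ be a small coordinate disc. Dilate $U$ to $B$, rescale the metric accordingly, and interpolate it with the Euclidean metric in $\{2\leq|x|\leq3\}$. If $U$ is small enough, then Theorem~\ref{thm.main} applies. We call the resulting pair $(F_U,f_U)$ an \emph{insertion} of type (A) or (B). An inward vector at $\partial U$ is \emph{exceptional} if $|v_1|<\delta|v|$. By \eqref{main.props}, replacing the metric by $F_U$ in finitely many disjoint discs does not change the geodesics outside these discs.

For a sequence of discs with disjoint closures we take the insertions so small that the metrics with $N$ insertions converge in $C^\infty$ as $N\to\infty$, within a prescribed neighbourhood, and that $\sum f_U$ converges in $C^\infty$. Geodesics of bounded length leave a strictly convex domain transversally, so they depend continuously on the metric. Therefore it suffices to check the identities below for finitely many insertions.

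\subsection{Construction of $g_0$}

Write the round metric as $\cos^2y\,du^2+dy^2$, and let $\Gamma=\{y=0,\ -1\leq u\leq\pi+1\}$. On $\Gamma$ the function $r=e^u+y^2$ has Hessian $\operatorname{diag}(e^u,2)>0$, and $\Gamma$ is a gradient line of $r$. Let $\alpha$ be constant on the gradient lines and equal to $y$ on $\{r=1\}$. Near $\Gamma$ the metric takes the form $a^2dr^2+b^2d\alpha^2$. Since $\operatorname{Hess}r(\partial_\alpha,\partial_\alpha)=b\,\partial_rb/a^2$, we have $\partial_rb>0$.

Regard $(r,\alpha)$ as polar coordinates in $\R^2$. Choose $b_*(r)$ with $b_*'>0$, equal to $r$ for small and for large $r$, and equal to $b(r,0)$ on $\Gamma$. Let $\omega=\omega_1(r)\omega_2(\alpha/\alpha_1)$ be a cutoff supported near the interior of $\Gamma$ and equal to $1$ near $\{y=0,\ -1/2\leq u\leq\pi+1/2\}$. Put
\[
 g_0=\big(1+\omega(a-1)\big)^2dr^2+\big(b_*+\omega(b-b_*)\big)^2d\alpha^2 ,
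\]
and let $M$ be a large disc. On $\supp\omega$ the function $b-b_*$ and its $r$-derivative are $O(\alpha_1)$. For small $\alpha_1$ the second coefficient of $g_0$ therefore has a positive $r$-derivative, that is, all concentric circles are strictly convex.

It follows that $\exp(Cr^2)$ is strictly convex along geodesics in $M$ for large $C$. This property persists for nearby Finsler metrics, and it excludes trapping.

By construction, $(M,g_0)$ contains a round strip $S=\{-1/2\leq u\leq\pi+1/2,\ |y|\leq y_0\}$. Let $\iota(u,y)=(u+\pi,-y)$ be the antipodal map. We use small discs $U$ centred at points $(u_0,0)$ with $|u_0|<1/4$, in the coordinates $x_1=y$, $x_2=u-u_0$. We fix $\delta$ and the radii so small that
\begin{equation}\label{strip}
\begin{gathered}
 \text{every great circle meeting $\overline U$ with $|v_1|\leq2\delta|v|$}\\
 \text{is a graph over $u$ with $|y|<y_0$.}
\end{gathered}
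\end{equation}
Such a circle joins each of its points in $\overline U$ to the antipodal point within $S$, in time $\pi$.

\subsection{Proof of (a)}

Take a sequence of such discs $U_j$ with disjoint closures, and insertions of type (A). Let $F$ be $F_{U_j}$ in $U_j$, $\iota_*F_{U_j}$ in $\iota U_j$, and $g_0$ elsewhere. The functions
\[
 h_j=f_{U_j}-f_{U_j}\circ\iota^{-1}
\]
are non-zero and have disjoint supports. We show that $I_Fh_j=0$.

Outside the discs a geodesic of $F$ coincides with a geodesic $\gamma$ of $g_0$. A passage through $U_j$ with entry vector $v$ contributes a number $c(v)$ to the integral, and $c(v)=0$ unless $v$ is exceptional. A passage through $\iota U_j$ with entry vector $\iota_*v$ contributes $-c(v)$. For exceptional $v$, \eqref{strip} shows that $\gamma$ passes through $v$ if and only if it passes through $\iota_*v$. It does so at most once, since $g_0$ is non-trapping. So the contributions cancel. \qed

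\subsection{Proof of (b)}

Take one disc $U$ and an insertion of type (B). Let $F'$ and $F''$ be equal to $g_0$ outside $U\cup\iota U$, and put
\[
 F'=\begin{cases}e^{f_U}F_U&\text{in }U,\\ \iota_*F_U&\text{in }\iota U,\end{cases}
 \qquad
 F''=\begin{cases}F_U&\text{in }U,\\ \iota_*(e^{f_U}F_U)&\text{in }\iota U.\end{cases}
\]
Then $F''=e^fF'$ with $f=f_U\circ\iota^{-1}-f_U$. We call $\iota_*v$ exceptional if $v$ is.

Follow the geodesics of $F'$ and $F''$ issued from one vector at $\partial M$. If they enter a disc with a common non-exceptional vector, then they leave it at the same time and with the same vector.

Suppose that they enter $U$ at time $0$ with a common exceptional vector $v$, and that $\dot u>0$. Let $(v',\ell')$ be the lens data of $e^{f_U}F_U$ at $v$. By \eqref{straight}, $|v'_1|\leq2\delta|v'|$.
\begin{itemize}
\item The geodesic of $F'$ leaves $U$ at time $\ell'$ with the vector $v'$. Since $\iota_*F_U$ has the round lens data, it leaves $\iota U$ at time $\ell'+\pi$ with the vector $\iota_*v'$.
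\item The geodesic of $F''$ crosses $U$ with the round lens data and enters $\iota U$ at time $\pi$ with the vector $\iota_*v$. So it also leaves $\iota U$ at time $\pi+\ell'$ with the vector $\iota_*v'$.
\end{itemize}
An exceptional entry into $\iota U$ with $\dot u<0$ is treated in the same way.

The other exceptional entries occur only within these double passages. Indeed, by \eqref{strip}, a geodesic which enters $\iota U$ exceptionally with $\dot u>0$ has just come from $U$ along $S$. Its entry into $U$ was exceptional, for otherwise it would have followed the round lens data and entered $\iota U$ non-exceptionally. The case $\dot u<0$ is symmetric. Hence the two geodesics leave $M$ at the same time and with the same vector. \qed

\begin{rem}
Cancellation at antipodal points is classical. See \cite{CK} for the use of round pieces in rigidity questions, and \cite{MSU} for cancellation of singularities at conjugate points. Theorem~\ref{thm.main} allows us to keep only a thin strip of the sphere, and so to avoid trapping. Disjoint copies are used to enlarge the kernel in \cite[Section 4]{GN}.
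\end{rem}

\section{Proof of Corollary~\ref{cor.local}}

By strict convexity there is $\alpha_0>0$ such that the geodesics of $g$ with entry angle less than $\alpha_0$ are short, stay in a normal collar of $\partial M$, and make angles less than $\pi/4$ with the curves parallel to $\partial M$.

Choose small discs $U_j$ with disjoint closures in the interior of the collar, so that both the odd and the even subsequence accumulate exactly at $\partial M$. In each of them take the $x_1$-axis parallel to $\partial M$, and let $\delta=1/4$. The geodesics just described enter these discs non-exceptionally.

Make insertions of type (A) for odd $j$ and of type (B) for even $j$. This defines $F$. Put $f=\sum_{j\text{ odd}}f_{U_j}$ and $h=\sum_{j\text{ even}}f_{U_j}$. Each passage through a disc contributes zero to the integral of $f$, and has the same exit data for $g$, $F$ and $e^hF$. By Subsection~\ref{ss.ins} this gives the assertion. \qed

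\section{Proof of Lemma~\ref{lem.small}}\label{s.small}

Along any admissible trajectory with the same past as $\varphi_1^tz$, $z\in V_k$, inequalities \eqref{straight} give
\begin{equation}\label{transv}
 |\dot x|\leq2,\qquad \nu_j\cdot\dot x\geq3\beta\quad\text{for all }j .
\end{equation}

\paragraph{Lower bound for $D_k$.} We have $|\nu_{k+2}-\nu_{k+3}|=2\beta$. So there is $j\in\{k+2,k+3\}$ such that $|\theta(t)-\nu_j|\geq\beta/2$ for all $t$. The angular factor of $b_j$ is then equal to $1$ along the trajectory.

Since $1-\rho>\frac38\,2^{-k}$, the trajectory crosses the shell $|2^j(1-|x|)-1|\leq1/32$. This takes time at least $2^{-j}/32$. By \eqref{transv}, $4^j\nu_j\cdot x$ increases during the crossing by at least $3\beta2^j/32>2$. So it runs through an interval $[n-1/32,n+1/32]$ with $n\in\Z$. Thus $b_j=1$ for a time at least $4^{-j}/32$.

\paragraph{Estimate of $G_s$.} Let $x_s(t)$ be the projection of $\varphi_s^tA_s^-z$, where $|x|\leq4$, and put
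\[
 G_{s,j}(z)=\int\chi\big(2^j(1-|x_s(t)|)\big)\,\sigma\big(4^j\nu_j\cdot x_s(t)\big)\,dt .
\]
The integrand is supported in a fixed bounded interval, on which all derivatives of $x_s$ in $(t,z)$ are uniformly bounded. The function $\sigma$ has mean zero, so it has periodic primitives of all orders. By \eqref{transv} we can integrate by parts $N$ times, gaining $4^{-j}$ and losing $2^j$ each time. Differentiating the result $m$ times in $z$, we obtain
\begin{equation}\label{Gj}
 |\partial_z^mG_{s,j}|\leq C_{N,m}\,2^{-Nj}4^{mj}\quad\text{on }\{\vartheta>5\beta\}.
\end{equation}

We claim that $G_{s,j}=0$ on $V_k$ for $k_0\leq j\leq k-2$. Here $k>k_0$, so the trajectory $\varphi_1^tz$ stays in $\{1-|x|<\frac52\,2^{-k}\}$. In this set only the $f_l$ with $l\geq k-1$ are non-zero. Hence $|X_{H_s}-X_{H_1}|=\eps_k$ along it. By Gronwall's inequality, $|x_s(t)-x_1(t)|=\eps_k$ on the interval in question. Therefore $1-|x_s(t)|<3\cdot2^{-k}$, and $x_s$ misses $\supp f_j$, as claimed.

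Thus $k!\,G_s=\sum_{j\geq\max(k-1,k_0)}(k!/j!)\,G_{s,j}$ on $V_k$. Since $k!/j!\leq k$ in this sum, \eqref{Gj} shows that $k!\,G_s$ is negligible. \qed

\section{Proof of Lemma~\ref{lem.w}}\label{s.w}

\paragraph{Definition of $w$.} Let $\chi_0(x)$ be a cutoff supported in $\{|x|<4\}$ and equal to $1$ for $|x|\leq3$. Put
\begin{equation}\label{L.def}
 L_s=\kappa\chi_0H_1\int_{-\infty}^0E_s\circ\varphi_1^t\,dt
 =\kappa\chi_0H_1\sum_kr_{s,k}\int_{-\infty}^0(b_{k+2}+b_{k+3})\circ\varphi_1^t\,dt .
\end{equation}
The terms of this sum form a negligible family. Let $\Theta_s$ be generated by $L_s$, with $\Theta_1=\id$. Then $\Theta_s\to\id$ in $C^\infty$ as $k_0\to\infty$. With $r_{s,k}=0$ for $k<k_0$, we define
\begin{gather*}
 w_j^+=-j!\int_0^1\big((r_{s,j-2}+r_{s,j-3})\,b_j\big)\circ\Theta_s\,ds,\\
 w_j(x,\xi)=w_j^+(x,\xi)+w_j^+(x,-\xi).
\end{gather*}
This family is negligible, because $k!\,r_{s,k}$ is negligible and $j!/(j-3)!\leq j^3$.

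\paragraph{Supports.} Let $\Theta_sz\in\supp r_{s,k}$. We claim that $z$ is at distance $\eps_k$ from $\Theta_sz$. For $k=k_0$ this holds since the norms of all $L_{s'}$ are $\eps_{k_0}$.

For $k>k_0$, the path $s'\mapsto\Theta_{s'}z$, $s\leq s'\leq1$, starts in $\{1-\rho\leq2^{1-k}\}$. By \eqref{Vk}, only the terms of \eqref{L.def} with index at least $k-2$ are non-zero in $\{1-\rho<2^{2-k}\}$. So the path has speed $\eps_k$ while it is in this larger set. Since $\rho$ is Lipschitz, it never leaves this set, and the claim follows.

On $\supp(r_{s,k}b_j)$ we have $x\in P_j(1/16)$, $\theta_1\geq6\beta-\beta/50$ and $|\theta-\nu_j|\geq\beta/4$. As $\eps_j=o(4^{-j})$, the claim gives \eqref{w.supp}. It also shows that $w_j^+$ is supported in $\{\theta_1\geq5\beta\}$, so that
\begin{equation}\label{w.plus}
 w=-\int_0^1E_s\circ\Theta_s\,ds\quad\text{for }\theta_1>0 .
\end{equation}

The functions $H_0$, $f$, $w$ are even. After reversing $z_0$, if necessary, we can assume that $\theta_1\geq9\beta$ along $z_0$. We can also assume that $z_0$ meets $B$, since otherwise the assertion is trivial.

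\paragraph{The case $\kappa=0$.} Here $\Theta_s=\id$, $H_1=H_0$ and $G_s=Jf$. By \eqref{JE} and \eqref{w.plus}, $J(f+w)=(1-\zeta)Jf=0$ on $z_0$.

\paragraph{The case $\kappa=1$.} For $|x|<3$ we have $X_{L_s}H_1=-X_{H_1}L_s=-H_1E_s$. Hence $\partial_s\log(H_1\circ\Theta_s)=-E_s\circ\Theta_s$ for $|x|<5/2$. Integrating in $s$ and using \eqref{w.plus}, we obtain
\begin{equation}\label{conj}
 H_1\circ\Theta_0=e^{-w}H_1=e^{-f-w}H_0\quad\text{for }|x|<5/2,\ \theta_1>0 .
\end{equation}

Next, $\partial_sH_s=-fH_s$. By (H2) the maps $A_s^-$ and $A_s^+$ are generated by
\[
 -H_s\int_{-\infty}^0f\circ\varphi_s^t\,dt\qquad\text{and}\qquad
 H_s\int_0^\infty f\circ\varphi_s^t\,dt .
\]
By (H3),
\begin{equation}\label{Ts}
 T_s=(A_s^-)^{-1}A_s^+\ \text{ is generated by }H_1G_s,\qquad T_1=\id .
\end{equation}

Let $z(t)$ be the trajectory of $H_1$ with the same past as $z_0$, so that $z_0(t)=A_0^-z(t)$. Let $t_-<t_+$ be the times at which $|x|=2$ on $z$. By (H1) and \eqref{conj},
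\[
 y(t)=\Theta_0^{-1}z(t),\qquad t_-\leq t\leq t_+,
\]
is a trajectory of $e^{-f-w}H_0$. We show that $y(t_\pm)=z_0(t_\pm)$.

Since $z$ meets $B$, \eqref{straight} gives $\pm\frac{d}{dt}|x|^2\geq1/4$ at $t_\pm$. So $z(t_-)$ and $z(t_+)$ have neighbourhoods $N_-$ and $N_+$, of size independent of $k_0$, with the following properties. The backward trajectories from $N_-$ and the forward trajectories from $N_+$ miss $\overline B$, and $\zeta=\chi_0=1$ on $N_+$.

On $N_-$ we have $L_s=0$ and $A_0^-=\id$. Hence $y(t_-)=z(t_-)=z_0(t_-)$.

On $N_+$ we have $A_0^+=\id$, and $L_s=H_1JE_s=H_1G_s$ by \eqref{JE}. The path $s\mapsto\Theta_sy(t_+)$ lies in $N_+$. By \eqref{Ts} it coincides with $s\mapsto T_sy(t_+)$. At $s=0$ this gives $T_0y(t_+)=z(t_+)$, that is,
\[
 y(t_+)=A_0^+y(t_+)=A_0^-z(t_+)=z_0(t_+).
\]
For $t\leq t_-$ and for $t\geq t_+$ the continuation of $y$ stays outside $B$, and so it coincides with $z_0$. \qed

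\section{Proof of Lemma~\ref{lem.Phi}}\label{s.Phi}

We apply Moser's homotopy method \cite{Mo} in each layer. Put
\[
 \widetilde w_j=4^{-j}w_j,\qquad p_{s,j}=\nu_j\cdot x+s\widetilde w_j,\qquad0\leq s\leq1 .
\]
By \eqref{affine},
\begin{equation}\label{fp}
 f+sw=\frac{4^j}{j!}\,p_{s,j}+\mathrm{const}\quad\text{over each component of }P_j(1/8),
\end{equation}
where the constant does not depend on $s$.

For $\nu_j\cdot\xi>0$ let $z(\tau)$, $\tau\geq0$, be the trajectory of $-X_{p_{s,j}}$ issued from $z$:
\[
 \frac{dx}{d\tau}=-s\,\partial_\xi\widetilde w_j,\qquad
 \frac{d\xi}{d\tau}=\nu_j+s\,\partial_x\widetilde w_j .
\]
Let $|\xi|=1$. Then $|\xi(\tau)-\xi-\tau\nu_j|\leq\eps_j\tau$. So $|\xi(\tau)|\geq1/2$ for all $\tau\geq0$, and $|\theta(\tau)-\nu_j|<\beta/8$ for $\tau\geq32/\beta$. By \eqref{w.supp}, the integral
\[
 K_{s,j}(z)=\int_0^\infty\widetilde w_j(z(\tau))\,d\tau
\]
reduces to the fixed interval $[0,32/\beta]$. On this interval the flow is bounded in $C^\infty$ and moves $x$ by $\eps_j$. Hence the family $K_{s,j}$ is negligible and vanishes for $x\notin P_j(1/10)$.

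Since $p_{s,j}$ has degree $0$, a dilation of $\xi$ dilates $\tau$ by the same factor. So $K_{s,j}$ has degree $1$. By construction,
\[
 X_{p_{s,j}}K_{s,j}=\widetilde w_j .
\]

On $\{\theta_1\geq3\beta/2\}$ we have $\nu_j\cdot\xi>0$. So we can put $\widetilde K_{s,j}=q\big(\theta_1/(3\beta)\big)K_{s,j}$ for $\theta_1\geq0$ and extend it as an odd function. These Hamiltonians are smooth and negligible. Since $p_{s,j}$ and $\widetilde w_j$ are even,
\begin{equation}\label{homol}
 X_{p_{s,j}}\widetilde K_{s,j}=\widetilde w_j\quad\text{for }|\theta_1|>3\beta .
\end{equation}

Let $\Phi_s$ be generated by $\sum_j\widetilde K_{s,j}$, with $\Phi_0=\id$, and put $\Phi=\Phi_1$. The generator is odd, vanishes for $x\notin B$, and tends to $0$ in $C^\infty$. This gives all the stated properties except \eqref{straighten}.

If $x$ lies in none of the sets $P_j(1/10)$, then $\Phi z=z$ and $w(z)=0$. Let $x\in P_j(1/10)$ and $|\theta_1|\geq4\beta$. Then $\Phi_sz$ stays over one component of $P_j(1/10)$ and in $\{|\theta_1|>3\beta\}$. By \eqref{homol},
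\[
 \frac{d}{ds}\,p_{s,j}(\Phi_sz)=\big(\widetilde w_j-X_{p_{s,j}}\widetilde K_{s,j}\big)(\Phi_sz)=0 .
\]
Together with \eqref{fp} this gives $(f+w)(\Phi z)=f(z)$. \qed

\section{Proof of Theorem~\ref{thm.curves}}\label{s.curves}

It suffices to construct an analog of an insertion of type (A). Namely, we need an arbitrarily small $\lambda$, vanishing outside $B$, such that the curves \eqref{curves} coincide with geodesics of $g$ outside $B$, and $f$ integrates to zero over those which enter with $|v_1|\geq\delta|v|$. The proofs of Theorem~\ref{thm.global}(a) and of the linear part of Corollary~\ref{cor.local} use nothing else.

We take the objects of Subsections~\ref{ss.f} and \ref{ss.w} with $\kappa=0$. Let $n_j(z)$ be the component of the $g$-gradient of $\nu_j\cdot x$ which is $g$-orthogonal to the velocity $\partial_\xi H_0$. On $\supp b_j\cap\{\vartheta>5\beta\}$ the direction $\theta$ is separated from $\pm\nu_j$, so $|n_j|_g\geq c>0$ there. For $\rho<1$ put
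\[
 Y=\sum_l\psi_l\,(b_{l+2}n_{l+2}+b_{l+3}n_{l+3}).
\]
On $V_k$ only the terms with $|l-k|\leq2$ occur. Let $R(z,\tau)$ be the integral of $f$, with respect to the arc length of $g$, over the curve
\[
 t\mapsto x(t)+\tau\,Y(\varphi_0^tz).
\]
Thus $R(z,0)=G_0(z)$.

For $z\in V_k$ and $|\tau|\leq8^{-k}$ this curve is regular, and it differs from the geodesic only within the sets $P_j(1/8)$ with $k\leq j\leq k+5$. Hence the family
\[
 Q_k(z,\tau)=k!\,\big(R(z,\tau)-R(z,0)\big)
\]
is moderate in $(z,\tau)$. A normal variation of a geodesic does not change the length element to first order. By \eqref{affine}, $df(n_j)=4^j|n_j|_g^2/j!$ on $\supp b_j$. So Lemma~\ref{lem.small} gives
\[
 \partial_\tau Q_k(z,0)=k!\int df(Y)\,dt\geq\frac{c\,k!}{(k+5)!}\sum_l\psi_lD_l\geq C^{-k}.
\]
Since $\partial_\tau^2Q_k$ is moderate, $\partial_\tau Q_k\geq C^{-k}/2$ on an interval $|\tau|\leq C_1^{-k}$. The right-hand side of the equation
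\begin{equation}\label{tau}
 Q_k(z,\tau)=-k!\,\zeta(z)G_0(z)
\end{equation}
is negligible, by Lemma~\ref{lem.small}. So \eqref{tau} has a unique solution $\tau(z)$ in this interval. Implicit differentiation shows that $\tau$ is moderate on $V_k$. Writing $Q_k=\tau\widetilde Q_k$, where $\widetilde Q_k\geq C^{-k}/2$, we then see from \eqref{tau} that $\tau$ is negligible. By uniqueness, the solutions agree on overlapping sets $V_k$, and $\tau$ is a first integral which vanishes for $\vartheta\leq6\beta$.

Therefore $\tau Y$, extended by zero, is the sum of a negligible family. Put $Z(x,\xi)=(\tau Y)(x,\xi)+(\tau Y)(x,-\xi)$, and replace each geodesic $x(t)$ by $x(t)+Z(\varphi_0^tz)$. The map which sends the old unit tangent vectors to the new ones is the identity outside $B$ and is $C^\infty$-close to the identity. So it is a diffeomorphism of the unit circle bundle. Hence exactly one new curve passes through each unit vector $v$, and its curvature vector $\lambda(v)$ is smooth, small and zero outside $B$.

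By \eqref{tau}, the integral of $f$ over a new curve with $\vartheta\geq7\beta$ equals $(1-\zeta)G_0=0$. The same holds for the reversed curves. This covers all entry vectors with $|v_1|\geq\delta|v|$. \qed

\end{document}
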